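\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\JJ{\mathcal J}
\newcommand\ee{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\mm{\mathfrak m}
\newcommand\cc{\mathsf c}

\title[Normalized Neumann ground states for all subcritical powers]{Uniqueness and non-uniqueness of normalized NLS ground states with Neumann conditions for all subcritical powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study NLS ground states with prescribed mass on bounded domains of $\R^N$, $N\ge2$, with Neumann boundary conditions. On a generic domain, smooth or polyhedral, we prove that for every $L^2$-subcritical power some mass carries two ground states with different frequencies. On every polytope the same holds for powers close to the critical one. The two restrictions cannot both be dropped: for each subcritical power we construct a convex polytope on which the positive ground state is unique at every mass.
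\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected Lipschitz open set, and let $2<p<p_*:=2+4/N$. We consider the \emph{energy ground states} of mass $\mu>0$, that is, the minimizers of
\[
\ee(\mu):=\inf\big\{E(u):u\in H^1(\Omega),\ \|u\|_2^2=\mu\big\},\qquad E(u):=\tfrac12\|\nabla u\|_2^2-\tfrac1p\|u\|_p^p .
\]
They exist for every $\mu$ and have constant sign, and we always take them positive. Each of them solves
\begin{equation}\label{nls}
-\Delta u+\lambda u=u^{p-1}\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
for some \emph{frequency} $\lambda$. We say that $\Omega$ has a \emph{frequency jump} at the power $p$ if two energy ground states have the same mass and different frequencies. This kind of non-uniqueness cannot be produced by a symmetry.

Ground states are unique in $\R^N$, up to translations \cite{K}, and in the ball with Dirichlet conditions \cite{NTV}. Frequency jumps for slightly subcritical powers were found by Dovetta \cite{D} on metric graphs. Dovetta, Serra and Tentarelli \cite{DSTe} then proved that every planar polygon has a jump for $p\in(4-\eps,4)$, with $\eps$ depending on the polygon, and left open smooth domains and higher dimensions. More recently, Dovetta and Guo \cite{DG} asked whether jumps persist far from the critical power, and showed that on an interval the ground state is unique up to reflection for $p$ near $2$.

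The natural statement to aim at is that non-uniqueness occurs on every domain and for every subcritical power. We show that this is true generically and false in general. Let $\kappa$ be the first positive Neumann eigenvalue of $\Omega$, and consider the condition
\begin{equation}\label{C}\tag{C}
\int_\Omega\varphi^3\,dx\ne0\quad\text{for some eigenfunction $\varphi$ associated with $\kappa$.}
\end{equation}

\begin{theorem}\label{T1}
If $\Omega$ satisfies \eqref{C}, then it has a frequency jump at every $p\in(2,p_*)$, and one of the two ground states is constant. Condition \eqref{C} holds for almost every triangle, on an open dense set of smooth domains, and on an open dense set of polytopes.
\end{theorem}

Here a polytope is a Lipschitz domain whose closure is a finite union of simplices. Two domains are close if one is the image of the other under $\mathrm{Id}+V$, with $V$ small in $C^\infty$ for smooth domains and in $W^{1,\infty}$ for polytopes. The number of faces is not fixed.

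Near $p_*$, polytopes need no hypothesis. The case $N=2$ of the next result is the main theorem of \cite{DSTe}.

\begin{theorem}\label{T2}
For every polytope $\Omega\subset\R^N$ there is $\eps>0$ such that $\Omega$ has a frequency jump at every $p\in(p_*-\eps,p_*)$.
\end{theorem}

Most of the paper is devoted to showing that these results are sharp.

\begin{theorem}\label{T3}
For every $N\ge2$ and every $p\in(2,p_*)$ there is a convex polytope in $\R^N$ on which, for every $\mu>0$, there is exactly one positive energy ground state of mass $\mu$.
\end{theorem}

Thus, for each $p$, condition \eqref{C} cannot be removed from Theorem \ref{T1}, and the number $\eps$ in Theorem \ref{T2} and in \cite{DSTe} cannot be independent of the domain. The uniqueness in Theorem \ref{T3} is literal: it is not up to symmetries.

Theorem \ref{T1} rests on a third-moment obstruction that is classical for logarithmic Sobolev inequalities (see Rothaus \cite{R}); the threshold at which constants stop being ground states was studied on graphs in \cite{CDS}. Genericity is obtained by Henry's method of rapidly oscillating perturbations \cite{H}. Theorem \ref{T2} follows the strategy of \cite{D,DSTe}, recast in terms of convexity of the action level. The polytope of Theorem \ref{T3} is a thin, slightly asymmetric needle. Its profile is tuned so that \eqref{C} fails while the same end is preferred at all frequencies, and that end is sharpened slowly over many scales.

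For smooth domains, Theorem \ref{T1} answers the non-uniqueness question of \cite{DSTe} generically, and Remark \ref{rem} answers their question on existence at the critical mass. We do not decide whether a smooth domain violating \eqref{C} must have a jump for $p$ near $p_*$.

\subsection{Organization of the paper}
Section \ref{S2} contains preliminaries. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}. Sections \ref{S4} and \ref{S5} study the interval and thin convex domains, and Section \ref{S6} proves Theorem \ref{T3}.

\section{Preliminaries}\label{S2}

Throughout, $a:=(p-2)/2$ and $\beta:=1/a$. For $\lambda>0$ and $2<p\le p_*$ set
\[
q_\lambda(u):=\|\nabla u\|_2^2+\lambda\|u\|_2^2,\qquad S(\lambda):=\inf_{u\ne0}\frac{q_\lambda(u)}{\|u\|_p^2},\qquad \JJ(\lambda):=\Big(\frac12-\frac1p\Big)S(\lambda)^{\frac p{p-2}}.
\]
An \emph{action ground state} is a positive minimizer for $S(\lambda)$ with $\|u\|_p^{p-2}=S(\lambda)$. It solves \eqref{nls}, its action $E(u)+\frac\lambda2\|u\|_2^2$ equals $\JJ(\lambda)$, and $L_u:=-\Delta+\lambda-(p-1)u^{p-2}$ has exactly one negative eigenvalue. The following lemma comes from \cite{DSTi}.

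\begin{lemma}\label{dual}
For all $\lambda,\mu>0$ one has $\ee(\mu)+\lambda\mu/2\le\JJ(\lambda)$. If $u$ is an energy ground state with mass $\mu$ and frequency $\lambda$, then
\begin{equation}\label{freq}
\lambda\mu=(1-2/p)\|u\|_p^p-2\ee(\mu)>0,
\end{equation}
$u$ is an action ground state, and $\ee(\mu)+\lambda\mu/2=\JJ(\lambda)$.
\end{lemma}

\begin{proof}
An action ground state maximizes the action along its ray, and this ray contains a function of mass $\mu$. This gives the inequality. Testing \eqref{nls} with $u$ gives \eqref{freq}, because $\ee(\mu)<0$, and also shows that the action of $u$ is at least $\JJ(\lambda)$.
\end{proof}

A solution $u$ is \emph{nondegenerate} if $L_u$ is invertible. It then lies on a $C^1$ branch $\lambda\mapsto u_\lambda$, along which the mass has derivative $-2\langle L_u^{-1}u,u\rangle$. We call this number the \emph{slope} of $u$. The problem is \emph{regular at} $\lambda$ if the action ground state is unique and nondegenerate, and has positive slope.

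\begin{lemma}\label{crit}
Let $p<p_*$. Suppose that the only action ground state at some frequency $\lambda_*$ is the constant one, and that the problem is regular at every $\lambda>\lambda_*$. Then the energy ground state is unique for every mass.
\end{lemma}

\begin{proof}
For $\lambda<\lambda_*$ we have $q_\lambda(u)=\frac\lambda{\lambda_*}q_{\lambda_*}(u)+(1-\frac\lambda{\lambda_*})\|\nabla u\|_2^2$, so the constant is again the only action ground state. By uniqueness and compactness, the action ground state depends continuously on $\lambda\in(0,\infty)$. Its mass has positive derivative for $\lambda\neq\lambda_*$, hence is strictly increasing. Lemma \ref{dual} concludes.
\end{proof}

\begin{remark}\label{rem}
Let $\Omega$ be smooth and $p=p_*$, and let $\bar\mu$ be the mass of the soliton in $\R^N$. The mean curvature of $\partial\Omega$ has a positive maximum, so after scaling \cite[Proposition 2.1]{NT} reads $\JJ(\lambda)=\lambda\bar\mu/4-\gamma\sqrt\lambda+o(\sqrt\lambda)$ as $\lambda\to\infty$, with $\gamma>0$. Lemma \ref{dual} then gives $\ee(\bar\mu/2)=-\infty$. Hence no smooth domain has a ground state at the critical mass $\bar\mu/2$.
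\end{remark}

\section{Frequency jumps}\label{S3}

\subsection{The threshold for the constant}
Let $p<p_*$, denote by $\langle\cdot\rangle$ the average over $\Omega$, and define
\[
t_*:=\inf\Big\{F(v):=\frac p2\,\frac{\langle|\nabla v|^2\rangle}{\langle v^p\rangle-1}\ :\ v\ge0\text{ nonconstant},\ \langle v^2\rangle=1\Big\}.
\]
For $u=\sqrt{\mu/|\Omega|}\,v$ and $t=(\mu/|\Omega|)^a$,
\begin{equation}\label{gap}
E(u)-E\big(\sqrt{\mu/|\Omega|}\big)=\frac\mu p\big(\langle v^p\rangle-1\big)\big(F(v)-t\big).
\end{equation}

\begin{lemma}\label{thr}
One has $t_*>0$. If \eqref{C} holds, then $t_*$ is attained.
\end{lemma}

\begin{proof}
If $\|\nabla v_n\|_2\to\infty$, then $F(v_n)\to\infty$ by the Gagliardo--Nirenberg inequality, since $p<p_*$. If $\|\nabla v_n\|_2\to0$, put $z_n=v_n-\langle v_n\rangle$. The map $v\mapsto\langle|v|^p\rangle$ is $C^2$ on $H^1$, so
\[
\langle v_n^p\rangle-1=\tfrac{p(p-2)}2\langle z_n^2\rangle+o(\|\nabla z_n\|_2^2),
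\]
and $\liminf F(v_n)\ge\kappa/(p-2)$. Any other minimizing sequence has, along a subsequence, a nonconstant weak limit, which is a minimizer. Hence $t_*>0$, and $t_*$ is attained if $t_*<\kappa/(p-2)$.

The eigenfunction $\varphi$ is bounded. Normalizing $\langle\varphi^2\rangle=1$, we get
\[
F\Big(\frac{1+s\varphi}{\sqrt{1+s^2}}\Big)=\frac\kappa{p-2}\Big(1-\frac{p-1}3\langle\varphi^3\rangle s+O(s^2)\Big).
\]
Under \eqref{C} this is less than $\kappa/(p-2)$ for some small $s$.
\end{proof}

\subsection{Generic domains}

\begin{lemma}\label{gen}
Let $B$ be a ball such that $\Gamma=\partial\Omega\cap B$ is a nonempty smooth connected hypersurface. There are arbitrarily small $V\in C_c^\infty(B;\R^N)$ such that, on $(\mathrm{Id}+V)\Omega$, the eigenvalue $\kappa$ is simple and \eqref{C} holds.
\end{lemma}

\begin{proof}
Suppose that this fails for all small $V$. Replacing $\Omega$ by a small deformation on which the multiplicity of $\kappa$ is minimal, we may assume that the multiplicity is locally constant. Then $\kappa$ and an orthonormal basis of its eigenspace depend smoothly on the deformation.

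We first make an observation. Let $z_1,z_2$ be Neumann solutions of equations $-\Delta z-\kappa z=f$ that depend smoothly on the domain, where $f$ is zero or a multiple of the square of an eigenfunction. Suppose that, for a polynomial $\Phi$,
\begin{equation}\label{ident}
\nabla z_1\cdot\nabla z_2=\Phi(z_1,z_2,\kappa)\quad\text{on }\Gamma
\end{equation}
for all nearby domains. We claim that both sides vanish. Under a deformation with normal velocity $\vartheta\in C_c^\infty(\Gamma)$, the shape derivative $\dot z_i$ has Neumann datum $\operatorname{div}_\Gamma(\vartheta\nabla z_i)$ plus a smooth multiple of $\vartheta$. On $\Gamma$, the Neumann-to-Dirichlet map is a pseudodifferential operator with principal symbol $|\xi|^{-1}$, and the interior sources contribute lower order terms. So $\vartheta\mapsto\dot z_i|_\Gamma$ has order $0$ and principal symbol $\mathrm i\,\xi\cdot\nabla z_i/|\xi|$. The derivative of \eqref{ident} is therefore an operator of order $1$ in $\vartheta$, with principal symbol
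\[
-2(\xi\cdot\nabla z_1)(\xi\cdot\nabla z_2)/|\xi| .
\]
This symbol must vanish. So at each point of $\Gamma$ one of the two gradients is zero, and the claim follows.

If $\kappa$ is multiple, it does not split, and Hadamard's formula gives $\nabla\varphi_1\cdot\nabla\varphi_2=\kappa\varphi_1\varphi_2$ on $\Gamma$ for orthogonal eigenfunctions. Hence $\varphi_1\varphi_2=0$ on $\Gamma$. This is impossible, since by unique continuation a Neumann eigenfunction cannot vanish on an open part of $\Gamma$.

So $\kappa$ is simple, and $\int\varphi^3=0$ on all nearby domains. Let $\psi\perp\varphi$ be the Neumann solution of $-\Delta\psi-\kappa\psi=3\varphi^2$. Testing the equation for $\dot\varphi$ with $\psi$ shows that the shape derivative of $\int\varphi^3$ is
\[
\int_\Gamma\vartheta\,(\varphi^3+\kappa\varphi\psi-\nabla\varphi\cdot\nabla\psi).
\]
By the observation, $\nabla\varphi\cdot\nabla\psi=0$ and $\varphi(\varphi^2+\kappa\psi)=0$ on $\Gamma$. Thus $\psi=-\varphi^2/\kappa$ and $\nabla\varphi=0$ on $\Gamma$, and $\varphi$ is a nonzero constant there. A smooth hypersurface on which a solution of $\Delta\varphi=-\kappa\varphi$ has these Cauchy data is real analytic \cite{KN}. This applies to all nearby domains, which is absurd, since a small bump destroys analyticity.
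\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\mu$ so that $t=t_*$. By \eqref{gap} and Lemma \ref{thr}, the constant and a nonconstant function are both energy ground states. The latter has the larger $L^p$ norm, hence the larger frequency by \eqref{freq}.

The property ``$\kappa$ is simple and \eqref{C} holds'' is stable under small $W^{1,\infty}$ deformations, since the eigenfunctions converge in $L^2$ and stay bounded. It is dense among smooth domains by Lemma \ref{gen}. For a polytope, apply the lemma on a face and approximate $V$ in $W^{1,\infty}$ by a piecewise affine field.

On non-equilateral triangles $\kappa$ is simple \cite[Theorem 1.1]{S}. So, for normalized $\varphi$, $(\int\varphi^3)^2$ is an analytic function on the connected set of positively oriented non-equilateral triangles. On half of the unit equilateral triangle, $\varphi$ is a multiple of $\sum_{j=1}^3\cos(k_j\cdot x)$, with $|k_j|=4\pi/3$ and $k_1+k_2+k_3=0$. The cube of this sum has average $3/2$. Hence the analytic function vanishes only on a null set.
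\end{proof}

\subsection{Polytopes}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that there is no jump at some $p<p_*$. The frequency is then a function of $\mu$, continuous by compactness. It equals $t=(\mu/|\Omega|)^a$ for $t<t_*$, and it is at least $2t/p$ by \eqref{freq}. So it takes all positive values. By Lemma \ref{dual}, $\JJ$ has a supporting line at every point, and is therefore convex. Since $\JJ(\lambda)$ is continuous in $p$, it suffices to prove that $\JJ$ is not convex for $p=p_*$.

Let $p=p_*$. Near each $x\in\overline\Omega$ the polytope coincides with a cone, whose level is $m_x\lambda$ by scaling. Put $m=\inf_xm_x$. Concentrating test functions give $\limsup_{\lambda\to\infty}\JJ(\lambda)/\lambda\le m$. The Gagliardo--Nirenberg inequality gives $\JJ(\lambda)\ge c\lambda$ for $\lambda\ge1$, so $m>0$. Testing with constants gives $\JJ(\lambda)=o(\lambda)$ as $\lambda\to0$. If $\JJ$ were convex, $\JJ(\lambda)-m\lambda$ would thus be negative and nonincreasing. We contradict this by showing that $\JJ(\lambda_n)\ge m\lambda_n-o(1)$ along some sequence $\lambda_n\to\infty$.

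Let $u_n$ be action ground states at frequencies $\lambda_n\to\infty$. Then $\|u_n\|_p^p$ is comparable to $\lambda_n$, and $\|u_n\|_2$ is bounded. For smooth $\chi$,
\begin{equation}\label{ims}
\|u_n\|_p^{p-2}\|\chi u_n\|_p^2\le q_{\lambda_n}(\chi u_n)=\int\chi^2u_n^p+\int|\nabla\chi|^2u_n^2 .
\end{equation}
Along a subsequence, $u_n^p/\|u_n\|_p^p$ converges to a probability measure $\nu$ with $(\int|\chi|^pd\nu)^{2/p}\le\int\chi^2d\nu$ for all $\chi$. So $\nu$ is a Dirac mass at some point $x_0$.

If $\chi$ vanishes near $x_0$, H\"older's inequality and \eqref{ims} give $\int\chi^2u_n^p=o(1)q_{\lambda_n}(\chi u_n)$. Hence $q_{\lambda_n}(\chi u_n)\le2\int|\nabla\chi|^2u_n^2$. This shows first that $u_n\to0$ in $L^2$ away from $x_0$, and then that $q_{\lambda_n}(\chi u_n)\to0$. Thus $u_n\to0$ in $L^p$ away from $x_0$ as well.

Now take $\chi=1$ near $x_0$, supported where $\Omega$ coincides with its cone at $x_0$. Both $q_{\lambda_n}(\chi u_n)$ and $\|\chi u_n\|_p^p$ equal $\|u_n\|_p^p+o(1)$. Using $\chi u_n$ as a test function on the cone gives $m\lambda_n\le\JJ(\lambda_n)+o(1)$.
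\end{proof}

\section{Ground states on the interval}\label{S4}

From now on $p\in(2,p_*)$ is fixed, so that $0<a<1$. In this section the domain is $(0,1)$, and $\lambda_*=\pi^2/(p-2)$.

The decreasing positive Neumann solutions are obtained by rescaling the solutions of
\[
u''=f(u):=u-u^{p-1}\ \text{ on }[0,T],\qquad u'(0)=u'(T)=0,\qquad T=\sqrt\lambda .
\]
These are parametrized by $\tau>0$ through the first integral
\[
u'^2=W(u)-\gamma,\qquad W(u)=u^2-\tfrac2pu^p,\qquad \gamma=\tfrac a{1+a}e^{-\tau}.
\]
The corresponding solution on $(0,1)$ has mass $M=T^{2\beta-1}\int_0^Tu^2$. Dots denote derivatives in $\tau$.

\subsection{Monotonicity of the mass}
The monotonicity of $T$ is known \cite{Y,BDL}, but we need a quantitative form of it.

\begin{proposition}\label{int}
One has $T(0)=\sqrt{\lambda_*}$, and $\dot T>0$, $\dot M>0$ for all $\tau\ge0$. For $\lambda\le\lambda_*$ the only action ground state is the constant. For $\lambda=\lambda_*+\sigma^2$, $\sigma>0$, there are exactly two: a decreasing one $U_\sigma$, and $U_{-\sigma}:=U_\sigma(1-\cdot)$. Both are nondegenerate and have positive slope.
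\end{proposition}

\begin{proof}
Since $T=\int(W-\gamma)^{-1/2}du$, Fubini's theorem and two Beta integrals give
\[
\int_0^\infty e^{-s\tau}T\,d\tau=\frac{\beta\sqrt\pi}2\Big(\frac{(\beta+1)^{\beta+1}}{\beta^\beta}\Big)^s\frac{\Gamma(s)\Gamma(\beta s)}{\Gamma((\beta+1)s+\frac12)} .
\]
By Binet's formulas for $\log\Gamma(z)$ and $\log\Gamma(z+\frac12)$, the right-hand side equals
\[
\frac{\sqrt{\lambda_*}}s\exp\Big(\int_0^\infty e^{-st}\frac{k(t)}t\,dt\Big),\qquad k(t)=\psi(t)+\psi(at)+\tilde\psi\Big(\frac{at}{1+a}\Big),
\]
where $\psi(t)=\frac12\coth\frac t2-\frac1t$ and $\tilde\psi(t)=\frac1t-\frac1{2\sinh(t/2)}$. These functions satisfy $\frac t{12+2t}\le\psi(t)\le\frac t{12}$ and $0<\tilde\psi(t)\le\frac t{24}$.

Expanding the exponential shows that $T(0)=\sqrt{\lambda_*}$ and $\dot T>0$. Differentiating in $s$ gives
\[
\tau\dot T(\tau)=k(\tau)T(0)+\int_0^\tau k(\tau-t)\dot T(t)\,dt .
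\]
As $k(t)\le t/5$, we get $\dot T\le T/5$, so $T(\tau-t)\ge e^{-t/5}T(\tau)$. As $k(t)\ge(1+a)t/(12+2\tau)$ for $t\le\tau$, we get
\begin{equation}\label{Tlow}
\frac{\dot T}T\ge\frac{1+a}{12+2\tau}\,\frac1\tau\int_0^\tau e^{-t/5}dt\ge\frac{1+a}{(12+2\tau)(1+\tau/5)} .
\end{equation}

Let $I=\int_0^Tu'^2$. Then $\dot I=\gamma T/2$, and therefore
\[
\frac I{\gamma T}\ge\frac12\int_0^\tau e^{4t/5}dt\ge\frac\tau2+\frac{\tau^2}5 .
\]
The equation and its first integral give $a\int_0^Tu^2=(2+a)I+(1+a)\gamma T$. Differentiating, we find that $\dot M>0$ is equivalent to
\[
\frac{\dot T}T\Big(2(1+a)+(4-a^2)\frac I{\gamma T}\Big)>\frac{a^2}2 .
\]
Since $a<1$, this follows from \eqref{Tlow} and $8+3\tau+\frac65\tau^2>\frac12(12+2\tau)(1+\frac\tau5)$.

Action ground states have Morse index one. A solution made of $j\ge2$ monotone arcs has index at least $j$, because $u'$ is a Dirichlet zero mode with $j$ nodal intervals. The constant has index at least $2$ when $\lambda>\lambda_*$. Since $T$ increases from $\sqrt{\lambda_*}$ to $\infty$, the classification follows. Finally, $\dot T\ne0$ gives nondegeneracy, and $\dot M/\dot T>0$ gives positive slope.
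\end{proof}

\subsection{A perturbation that always favours the same end}
The family $U_\sigma$ is analytic in $(\sigma,x)\in\R\times[0,1]$. Its expansion at $\sigma=0$ has the form
\[
U_\sigma=c_0+c_1\sigma\cos\pi x+\sigma^2(c_2+c_3\cos2\pi x)+O(\sigma^3).
\]
Hence, for a constant $c$ and an analytic family $Z_\sigma$,
\[
D_\sigma:=(U_\sigma')^2-(U_{-\sigma}')^2=c\,\sigma^3D_*+\sigma^5Z_\sigma,\qquad D_*(x):=\cos\pi x-\cos3\pi x .
\]
All these functions are even about $x=0$, vanish there, and are odd about $x=1/2$.

\begin{proposition}\label{sel}
There is $G\in C^\infty([0,1])$, odd about $1/2$, such that $G(0)>0$, $\int_0^1GD_*=0$, and $\int_0^1GZ_\sigma>0$ for every $\sigma\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the turning points.} Let $u$ be the solution on $[0,T]$, and write $u^{2a}=1-a\zeta$, $z=1+\zeta$. At $x=0$ and $x=T$ we have $u^2z=e^{-\tau}$. Call the two values $z_1<1<z_2$. In this step primes denote derivatives in $s=\tau/(1+a)$, so that $\zeta_i'=1/\zeta_i+1-a-a\zeta_i$. Set
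\[
P=z_1z_2,\quad H=\zeta_1+\zeta_2,\quad B=-\zeta_1\zeta_2,\quad Y=H/B,\quad Y_0=\tfrac23(1-a).
\]
These functions are analytic for $s\ge0$, with $B=2s+O(s^2)$, and they satisfy
\begin{align*}
H'&=3Y_0-Y-aH, & B'/B&=2/B-Y(1-Y)-a(2-Y),\\
P'/P&=-Y-2a, & Y'&=-3(Y-Y_0)/B+Y(1-Y)(Y+a).
\end{align*}
The last equation gives $Y(0)=Y_0$ and $Y'(0)=\frac25Y_0(1-Y_0)(Y_0+a)>0$, and then $Y_0<Y<1$ for $s>0$. The function $v=3(Y-Y_0)/(BY(1-Y))$ satisfies
\[
v(0)=\frac{2+a}5,\qquad v'=\frac{2+a-5v}B+v\big(Y+aY+a-(2Y-1)v\big).
\]
Thus $v'>0$ whenever $0<v\le v(0)$, and so $v\ge v(0)$.

Put $X=PY/(1-Y)=PH/(1-P)$. Then $X(0)=2(1-a)/(1+2a)$ and $X'/X=-a-v$. With $\xi=X/X(0)$, we conclude that
\begin{equation}\label{xi}
P\le\xi\le e^{-(2+6a)s/5},\qquad 0\le H\le2Y_0s .
\end{equation}

\emph{Step 2: an inequality between derivatives.} Let $y=(du/dx)^2$, $\tilde D(x)=y(x)-y(T-x)$ and $m_k=(-1)^{k+1}\tilde D^{(2k)}(0)$. At a turning point,
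\[
y''=2f^2,\qquad y^{(4)}=8f^2f',\qquad y^{(6)}=32f^2f'^2+36f^3f'',
\]
and, with $b=a+\frac12$,
\[
f^2=a^2e^{-\tau}\zeta^2/z,\qquad f'=-2a(1-b\zeta),\qquad ff''=-4a^2b\,\zeta(1-a\zeta).
\]
Write $[g]=g(z_1)-g(z_2)$. Direct computation gives
\[
\Big[\frac{\zeta^2}z\Big]=(z_2-z_1)\frac{1-P}P,\qquad \frac{[\zeta^3/z]}{[\zeta^2/z]}=-1-X,\qquad \frac{[\zeta^4/z]}{[\zeta^2/z]}=1-P-HX .
\]
So $m_1>0$. With $\eta=1-\xi$, $w=(1-a)\eta$ and $C=(1+2a)(4+17a)$, we obtain
\[
\frac{m_2}{2a\,m_1}=10-4w,\qquad \frac{m_3}{4a^2m_1}=91-50w+C(1-P-HX).
\]
Therefore
\[
\Theta:=\frac{m_1m_3-0.91\,m_2^2}{4a^2m_1^2}=22.8\,w-14.56\,w^2+C(1-P-HX).
\]
By \eqref{xi}, $1-P\ge\eta$ and
\[
CHX\le\frac{20}3(1-a)^2\,\frac{4+17a}{1+3a}\,(-\xi\log\xi)\le\frac{20}3(1-a)^2(4+5a)\,\eta\Big(1-\frac\eta2-\frac{\eta^2}6\Big).
\]
It follows that
\begin{align*}
\frac\Theta{(1-a)^2\eta}&\ge22.8(1+a)+4+25a-14.56\,\eta-\frac{80}3\Big(1-\frac\eta2-\frac{\eta^2}6\Big)-\frac{100}3a\\
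&\ge\frac2{15}-\frac{92}{75}\eta+\frac{40}9\eta^2>\frac1{25}.
\end{align*}

\emph{Step 3: a linear functional.} The sign of $\Theta$ is invariant under scaling. Let now $m_k$ refer to $D_\sigma$, and define
\[
\ell(D):=D^{(6)}(0)+18.2\,\pi^2D^{(4)}(0)+91\pi^4D''(0).
\]
Then $\ell(D_*)=0$, while for $\sigma>0$
\[
m_1\,\ell(D_\sigma)=(m_1m_3-0.91\,m_2^2)+0.91\,(m_2-10\pi^2m_1)^2>0 .
\]
As $\sigma\to0$, $s$ is comparable to $\sigma^2$, so \eqref{xi} gives $\eta\ge c\sigma^2$ and $m_1\ge c\sigma^3$. Hence $\ell(D_\sigma)\ge c\sigma^5$, and $\ell(Z_\sigma)>0$ for every $\sigma\ge0$.

\emph{Step 4: discretization.} Let $\Delta_\eps^{2k}D$ be the central difference of order $2k$ at $0$ with step $\eps$, divided by $\eps^{2k}$. Define
\[
\ell_\eps(D):=\Delta_\eps^6D+18.2\,\pi^2\Delta_\eps^4D+d(\eps)\Delta_\eps^2D,
\]
where $d(\eps)\to91\pi^4$ is determined by $\ell_\eps(D_*)=0$. For even $D$ with $D(0)=0$,
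\[
\eps^6\ell_\eps(D)=\sum_{j=1}^3\alpha_j(\eps)D(j\eps),
\]
with $\alpha_j$ analytic near $0$ and $(\alpha_1,\alpha_2,\alpha_3)(0)=(30,-12,2)$.

We claim that there is $\eps_0\in(0,1/6)$ such that $\ell_\eps(Z_\sigma)>0$ for all $\eps<\eps_0$ and all $\sigma\ge0$. Otherwise, take counterexamples with $\eps\to0$. By Step 3, $\sigma\to\infty$, so $T\to\infty$. Recall that $D_\sigma(x)$ is a positive multiple of $\tilde D(Tx)$, and put $t=\eps T$.

If $t$ stays bounded, a positive multiple of $\ell_\eps(D_\sigma)$ equals $\Delta_t^6\tilde D+O(T^{-2})$. Moreover, $\tilde D$ converges in $C^\infty_{\rm loc}$ to a positive multiple of $y_\infty(x)=\operatorname{sech}^{2\beta}(ax)\tanh^2(ax)$. Now $\Delta_t^6y_\infty$ is $720$ times the second divided difference of $g(\rho)=y_\infty(\sqrt\rho)/\rho$ at $t^2,4t^2,9t^2$. The product formula for $\cosh$ and the partial fraction expansion of $\tanh$ show that $g$ is log-convex with $g'<0$. So $g''>0$ on $[0,\infty)$, and $\ell_\eps(D_\sigma)>0$ eventually.

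If $t\to\infty$, fix $x_0$ such that $u''\ge u/2$ on $[x_0,T]$ for large $T$. Then $u/2\le-u'$ on $[x_0,T-2]$, while $|u'|\le u$ everywhere. Hence $u(2t)=o(u(t))$ and
\[
\tilde D(t)\ge\tfrac14u(t)^2-u(2t)^2,\qquad |\tilde D(2t)|+|\tilde D(3t)|\le2u(2t)^2 .
\]
The term with $\alpha_1$ dominates, and again $\ell_\eps(D_\sigma)>0$. This proves the claim.

\emph{Step 5: averaging.} Take a smooth $\chi\ge0$, equal to $1$ near $0$ and supported in $[0,\eps_0)$. Define $G(x)=\sum_jj^{-1}(\chi\alpha_j)(x/j)$ on $[0,1/2]$, and extend it oddly about $1/2$. Then $G(0)=30-6+\frac23>0$, and $\int_0^1GD=2\int_0^{\eps_0}\chi(\eps)\eps^6\ell_\eps(D)\,d\eps$ for $D=D_*$ and $D=Z_\sigma$.
\end{proof}

\section{Ground states on thin convex domains}\label{S5}

\subsection{Models and their convergence}
A \emph{model} is a pair $\mm=(r,h)$, where $r$ is a positive concave function on an interval $(0,l)$, $l\le\infty$, and $h\ge0$. It stands for the problem on the convex set
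\[
\Omega_r=\{(x,y)\in(0,l)\times\R^{N-1}:0<y_i<r(x)\text{ for all }i\}
\]
with Dirichlet form $\int(u_x^2+h^{-2}|\nabla_yu|^2)$, whose operator we call $A$. For $h>0$ this is the Neumann problem on $\Omega_{hr}$, after a dilation in $y$. For $h=0$ we only admit functions of $x$, and obtain the one-dimensional problem with weight $r^{N-1}$. The notions of Section \ref{S2} apply to models.

We write $\mm_n\to\mm=(r,0)$ if $h_n\to0$ and the sets $\Omega_{r_n}$ converge to $\Omega_r$ locally in the Hausdorff sense, with a uniform cone condition. By convexity, the cone condition is automatic for bounded models on $(0,1)$ with $r_n\to r$. Functions are extended by zero.

We use the following standard facts. The Sobolev inequalities, and the $L^\infty$ estimates derived from them, are uniform in $n$. A sequence bounded in the form norm has a subsequence converging in $L^q_{\rm loc}$, $q<2^*$, to a function of $x$ alone, with weak convergence of the $x$-derivatives. Lipschitz functions of $x$ with bounded support are dense in the limit space, so one can pass to the limit in weak formulations. In particular, for bounded models on $(0,1)$, the eigenvalues, spectral projections and resolvents converge. Action ground states at frequencies $\lambda_n\to\lambda>0$ then converge in $L^2\cap L^p$, along subsequences, to action ground states of $\mm$.

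\begin{lemma}\label{stab}
Let $\mm_n\to\mm$ and $\lambda_n\to\lambda>0$. Suppose that every sequence of action ground states of $\mm_n$ at $\lambda_n$ converges in $L^2\cap L^p$ to the same solution $u$, which is nondegenerate and has positive slope. Then $\mm_n$ is regular at $\lambda_n$ for large $n$.
\end{lemma}

\begin{proof}
If $V_n\to(p-1)u^{p-2}$ in $L^{p/(p-2)}$, then the operators $A_n+\lambda_n-V_n$ have uniformly bounded inverses from $L^2$ to the form domain, for large $n$. Otherwise there would be $z_n$ of unit form norm whose images tend to $0$ in $L^2$. Their weak limit lies in $\ker L_u=\{0\}$, so $\int V_nz_n^2\to0$, and the form norms tend to $0$, a contradiction.

For two ground states $u_n,v_n$, the choice $V_n=(u_n^{p-1}-v_n^{p-1})/(u_n-v_n)$ gives $u_n=v_n$. The choice $V_n=(p-1)u_n^{p-2}$ gives nondegeneracy. It also shows that $L_{u_n}^{-1}u_n\rightharpoonup L_u^{-1}u$, so the slopes converge.
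\end{proof}

\subsection{The first bifurcation}
Consider a model on $(0,1)$ whose first positive eigenvalue $\kappa$ is simple, with normalized eigenfunction $\varphi$. In all our cases the sign of $\varphi$ can be fixed by $\int\varphi\cos\pi x>0$. Put
\[
\cc(\mm)=\int_{\Omega_r}\varphi^3,\qquad \lambda_*=\lambda_*(\mm)=\kappa/(p-2).
\]
With $u=\lambda^{\beta/2}(1+v)$, the equation becomes $Av=\lambda((1+v)^{p-1}-1-v)$. By \cite{CR}, its nonzero solutions near $(\lambda_*,0)$ in $\R\times L^\infty$ form an analytic curve $(\lambda(s),v(s))$, where $s=\int v\varphi$. Let $M(s)$ be the mass of $u$ along the curve. Both $\lambda'(0)$ and $M'(0)$ are multiples of $\cc(\mm)$.

We call $\mm$ \emph{balanced} if $\cc(\mm)=0$, $\lambda''(0)>0$, $M''(0)>0$, and the constant is the only action ground state at $\lambda_*$. The interval $\mm_0=(1,0)$ is balanced by Proposition \ref{int}, because $\tau$ is comparable to $s^2$.

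For a balanced model, we reparametrize the curve as $U(\sigma)$, with $\lambda=\lambda_*+\sigma^2$ and $\sigma$ of the same sign as $s$. The action $j(\sigma)$ of $U(\sigma)$ satisfies $j'=\sigma M$, and $M$ has no linear term in $\sigma$. Hence
\begin{equation}\label{quintic}
j(\sigma)-j(-\sigma)=\sigma^5e(\sigma),\qquad e\text{ analytic}.
\end{equation}

\begin{lemma}\label{bif}
Let $\mm_n\to\mm$ be models on $(0,1)$, with $\mm$ balanced and $\cc(\mm_n)=0$. There is $\sigma_0>0$ such that, for large $n$, the model $\mm_n$ is balanced and the following holds for $0<\sigma\le\sigma_0$. Every action ground state at $\lambda_*(\mm_n)+\sigma^2$ is one of $U_n(\pm\sigma)$, and both are nondegenerate with positive slope. Moreover, $e_n\to e$ uniformly on $[0,\sigma_0]$.
\end{lemma}

\begin{proof}
The inverse of $A_n-\kappa_n$ on $\varphi_n^\perp$ is uniformly bounded on $L^2$ by the spectral gap, and hence on $L^\infty$ by bootstrap. So the Lyapunov--Schmidt reduction can be carried out in complex balls of $L^\infty$ of a fixed radius. It gives functions $\lambda_n(s)$, $M_n(s)$ that are holomorphic and uniformly bounded on a fixed disc. Each Taylor coefficient of $v_n(s)$ is obtained by applying the above inverse to a polynomial in the previous ones. These coefficients are therefore bounded in $L^\infty$ and converge in $L^2$. Thus $\lambda_n\to\lambda$ and $M_n\to M$ with all derivatives.

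Since $\lambda_n'(0)=M_n'(0)=0$, both $\lambda_n'(s)$ and $M_n'(s)$ have the sign of $s$ in a fixed neighbourhood of $0$, and $e_n\to e$. For $s\ne0$, the condition $\lambda_n'(s)\neq0$ is equivalent to nondegeneracy, and the slope is $M_n'/\lambda_n'>0$.

Finally, action ground states at frequencies tending to $\lambda_*(\mm)$ converge to the constant in $L^2$. By the uniform estimates, the corresponding $v$ tend to $0$ in $L^\infty$. So these ground states are constant or lie on the curve. At $\lambda_*(\mm_n)$ only the constant is possible, and above $\lambda_*(\mm_n)$ the constant has Morse index at least $2$.
\end{proof}

\subsection{Large frequencies}
For $b\in[0,1]$, the model $(x^b,0)$ on $(0,\infty)$ is the radial problem in the real dimension $d=1+(N-1)b\in[1,N]$. Kwong's theorem \cite{K} states that, for real $d\ge1$, the problem
\[
Q''+\tfrac{d-1}xQ'-Q+Q^{p-1}=0,\qquad Q'(0)=0,\qquad Q(\infty)=0,
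\]
has at most one positive solution. We denote it by $Q_d$. It is decreasing and decays exponentially.

\begin{lemma}\label{half}
If $Q=Q_d$ is an action ground state of $(x^b,0)$ at $\lambda=1$, then it is nondegenerate and has positive slope.
\end{lemma}

\begin{proof}
We use the oscillation argument of \cite{CGNT}. A nonzero $z\in\ker L_Q$ would be a second eigenfunction, and so would change sign exactly once, at some $x_0$. Since $L_QQ=-(p-2)Q^{p-1}$ and $L_Q(xQ'+\beta Q)=-2Q$, it would be orthogonal to $Q\,(Q^{p-2}-Q(x_0)^{p-2})$. This function also changes sign exactly at $x_0$, a contradiction. By scaling, the mass is proportional to $\lambda^{\beta-d/2}$, and $\beta>N/2$.
\end{proof}

Now let $\mm_n=(r_n,h_n)$ be models on $(0,1)$, and let $\lambda_n=\eps_n^{-2}\to\infty$. Dividing $x$ by $\eps_n$ and $y$ by $r_n(\eps_n)$ turns $\mm_n$ at frequency $\lambda_n$ into the model $(\omega_n,\tilde h_n)$ at frequency $1$, where
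\[
\omega_n(x)=r_n(\eps_nx)/r_n(\eps_n),\qquad \tilde h_n=h_nr_n(\eps_n)/\eps_n .
\]
Regularity is invariant under this rescaling.

\begin{lemma}\label{large}
Assume that $\tilde h_n\to0$, that $\omega_n\to x^b$ locally uniformly on $(0,\infty)$ for some $b\in[0,1]$, and that
\begin{equation}\label{hyp}
C^{-1}\le r_n(1)\le C,\qquad r_n'(1)\ge-C,\qquad r_n(1)^{N-1}\ge\tfrac34\sup r_n^{N-1}.
\end{equation}
Then, along a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $\mm_n$ is regular at $\lambda_n$;
\item[(ii)] $r_n(1)/r_n(\eps_n)\to\omega\le1$. If $\omega=1$, there are action ground states which, rescaled around $x=1$, converge strongly to $Q_1$, together with their $x$-derivatives.
\end{itemize}
\end{lemma}

\begin{proof}
By concavity and \eqref{hyp},
\begin{equation}\label{mono}
\omega_n(x')^{N-1}\ge\tfrac34\,\omega_n(x)^{N-1}\quad\text{for }x\le x',
\end{equation}
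and the $\omega_n$ are uniformly Lipschitz on $[1,1/\eps_n)$. So every point of the convex set $\Omega_{\omega_n}$ lies within bounded distance of a ball of fixed radius contained in it. This gives a uniform cone condition, and $(\omega_n,\tilde h_n)\to(x^b,0)$.

Let $u_n$ be rescaled action ground states, and let $S_d$ be the infimum $S(1)$ for $(x^b,0)$. Testing with functions of $x$ gives $\limsup\|u_n\|_p^{p-2}\le S_d$, and the Sobolev inequality bounds $\|u_n\|_p$ from below. By the vanishing lemma \cite[Lemma I.1]{L}, the $L^p$ norm of $u_n$ is bounded below on unit cubes centred at some points $(x_n,y_n)\in\Omega_{\omega_n}$. The translates of $u_n$ have a nonzero local limit, which lies in $L^2$ and does not depend on $y$. This forces $\omega_n(x_n)$ to be bounded, so we may take $y_n=0$.

Suppose that $x_n$ is bounded. Then $u_n$ converges locally to a positive solution $u$ for $(x^b,0)$, and
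\[
S_d\le\|u\|_p^{p-2}\le\liminf\|u_n\|_p^{p-2}\le S_d .
\]
So $u=Q_d$ is an action ground state. The $L^p$ norms converge, hence so do the form norms, and the convergence is strong. If this happens for every choice of ground states, Lemmas \ref{stab} and \ref{half} give (i).

Suppose instead that $x_n\to\infty$. Then $b=0$, by \eqref{mono}. Concavity gives $r_n(\eps_n)=r_n(\eps_nx_n)/\omega_n(x_n)\ge c\,\eps_nx_n$. Near $x_n$, the slope of $\omega_n$ lies between $-C\eps_n/r_n(\eps_n)$ and $\omega_n(x)/x$, so it tends to $0$. The limit profile is thus a constant $\omega$ with $\omega^{N-1}\ge3/4$, on a line or on a half-line. The limit of $u_n$ is accordingly the soliton or the half-soliton $Q_1$. On the line, Fatou's lemma gives $2\omega^{N-1}\le1$, which is impossible. On the half-line, $\omega=\lim r_n(1)/r_n(\eps_n)$, and Fatou's lemma gives $\omega\le1$, with strong convergence if $\omega=1$. This is (ii).
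\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

We first solve the problem for a one-dimensional model. With $G$ as in Proposition \ref{sel}, put
\[
r_{\delta,t}=1+\delta g_t,\qquad g_t(x)=-G(x)+Kx(1-x)+t\cos\pi x,
\]
where $K$ is so large that $g_t$ is concave for $|t|\le1$.

\begin{proposition}\label{oned}
For every small $\delta>0$ there is $t(\delta)=O(\delta)$ at which $t\mapsto\cc(r_{\delta,t},0)$ changes sign, with the following properties. The model $\mm_\delta=(r_{\delta,t(\delta)},0)$ is balanced, satisfies $e(0)<0$, and is regular at every $\lambda>\lambda_*(\mm_\delta)$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $t$.} Let $w=r_{\delta,t}^{N-1}$. From $(w\varphi')'=-\kappa w\varphi$ we get
\[
\kappa\int w\varphi^3=2\int w\varphi\varphi'^2,\qquad (w\varphi'^3)'=-2w'\varphi'^3-3\kappa w\varphi\varphi'^2 .
\]
Therefore $\cc=-\frac4{3\kappa^2}\int_0^1w'\varphi'^3$. So $\cc/\delta$ is analytic in $(\delta,t)$, and at $\delta=0$ it is a nonzero multiple of
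\[
\int_0^1g_t'\sin^3\pi x=-\frac{3\pi}4\int_0^1g_tD_*=-\frac{3\pi}8\,t .
\]
The implicit function theorem gives a simple zero $t(\delta)$, analytic in $\delta$, with $t(0)=0$. By Lemma \ref{bif}, $\mm_\delta$ is balanced for small $\delta$.

\emph{Step 2: bounded frequencies.} Fix $\sigma_1>0$. For $|\sigma|\le\sigma_1$ and small $|\delta|$, the solutions $U_\sigma$ continue to solutions $U(\sigma,\delta)$ of $\mm_\delta$ at frequency $\lambda_*(\mm_\delta)+\sigma^2$, analytically in $(\sigma,\delta)$. This follows from the Lyapunov--Schmidt reduction near $\sigma=0$, and from nondegeneracy elsewhere.

Let $j(\sigma,\delta)$ be their action. The difference $j(\sigma,\delta)-j(-\sigma,\delta)$ vanishes at $\delta=0$, and it is divisible by $\sigma^5$ by \eqref{quintic}. By the first integral, the action density of $U_{\pm\sigma}$ is $(U_{\pm\sigma}')^2$ plus the same constant, and the two solutions have the same mass. Hence
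\[
\partial_\delta\big(j(\sigma,\delta)-j(-\sigma,\delta)\big)\big|_{\delta=0}=(N-1)\int_0^1g_0D_\sigma=-(N-1)\,\sigma^5\int_0^1GZ_\sigma .
\]
By Proposition \ref{sel}, for small $\delta>0$ we get $e(0)<0$, and $j(\sigma,\delta)<j(-\sigma,\delta)$ on $(0,\sigma_1]$.

For $\sigma\le\sigma_0$, Lemma \ref{bif} now gives regularity. For $\sigma\in[\sigma_0,\sigma_1]$, the action ground states are close to $U_{\pm\sigma}$, so they are among $U(\pm\sigma,\delta)$. Only $U(\sigma,\delta)$ can occur, and Lemma \ref{stab} gives regularity.

\emph{Step 3: large frequencies.} Since $\sigma_1$ is arbitrary, it remains to exclude sequences $\delta_n\to0^+$ and $\lambda_n\to\infty$ along which regularity fails. Lemma \ref{large} would apply with $b=0$, and would give (ii) with $\omega=1$. So there would be ground states $u_n$ for which the densities of both $q_{\lambda_n}(u_n)$ and $\|u_n\|_p^p$ concentrate at $x=1$. Uniformly in $x$,
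\[
\frac{w_n(1-x)}{w_n(x)}=1+2(N-1)\delta_nG(x)+o(\delta_n).
\]
Reflecting $u_n$ about $1/2$ thus multiplies its quotient by
\[
\big(1-2(N-1)G(0)\delta_n+o(\delta_n)\big)^{1-2/p}<1,
\]
which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\delta$ as in Proposition \ref{oned}, and write $r^t=r_{\delta,t}$. We take $\delta$ small, and $t$ in a small closed interval around $t(\delta)$, so that \eqref{hyp} holds for $r^t$ and $r^t(1)>r^t(0)$. The latter is possible because $G(0)>0$.

\emph{Step 1: the polytopes.} Define $\theta_n$ on $(0,1]$ by
\[
\theta_n(1)=1,\qquad \frac{x\theta_n'(x)}{\theta_n(x)}=b_n(x):=\min\Big\{1,\frac1n\log^+\frac1{nx}\Big\}.
\]
Then $\theta_n$ is linear near $0$, equals $1$ on $[1/n,1]$, and satisfies $\theta_n(x)\ge\min\{nx,1\}$. It is concave, because $b_n$ and $\theta_n/x$ are nonnegative and nonincreasing. So the function
\[
r^t-r^t(0)+r^t(0)\theta_n
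\]
is concave and $C^1$ on $[0,1]$, vanishes at $0$, and is at most $r^t$. Let $r_n^t$ be a piecewise affine interpolant of it, with nodes independent of $t$ and relative error at most $1/n$. Choose $h_n>0$ with $h_n\sup_{t,x}r_n^t(x)/x\le1/n$.

Whenever $t_n\to t$, we have $(r_n^{t_n},h_n)\to(r^t,0)$. So, for large $n$, the first positive eigenvalue is simple for all $t$, and the continuous functions $t\mapsto\cc(r_n^t,h_n)$ converge uniformly to $\cc(r^t,0)$. By the intermediate value theorem, there are $t_n\to t(\delta)$ with $\cc(r_n^{t_n},h_n)=0$. Put $r_n=r_n^{t_n}$ and $\mm_n=(r_n,h_n)$. Then $\mm_n\to\mm_\delta$, and $\mm_n$ is the Neumann problem on the convex polytope $\Omega_{h_nr_n}$. By Lemma \ref{bif}, $\mm_n$ is balanced for large $n$.

\emph{Step 2: regularity.} We claim that, for large $n$, $\mm_n$ is regular at every $\lambda>\lambda_*(\mm_n)$. Otherwise, along a subsequence, regularity fails at frequencies $\lambda_n>\lambda_*(\mm_n)$ with $\lambda_n\to\lambda\in[\lambda_*(\mm_\delta),\infty]$.

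If $\lambda=\lambda_*(\mm_\delta)$, write $\lambda_n=\lambda_*(\mm_n)+\sigma_n^2$. By Lemma \ref{bif}, $e_n(\sigma_n)\to e(0)<0$. So $U_n(\sigma_n)$ is the only action ground state, and $\mm_n$ is regular at $\lambda_n$, a contradiction.

If $\lambda_*(\mm_\delta)<\lambda<\infty$, the contradiction comes from Proposition \ref{oned} and Lemma \ref{stab}.

If $\lambda=\infty$, put $\eps_n=\lambda_n^{-1/2}$, and pass to a subsequence along which $b_n(\eps_n)\to b$. Since $\theta_n(x)\ge\min\{nx,1\}$, we have
\[
r_n(\eps_nx)=(1+o(1))\,r^{t_n}(0)\,\theta_n(\eps_nx)
\]
locally uniformly in $x>0$. As $b_n$ is $\frac1n$-Lipschitz in $\log x$, it follows that $\omega_n\to x^b$. Moreover, $\tilde h_n\le1/n$ and \eqref{hyp} holds, so Lemma \ref{large} applies. Alternative (ii) is excluded, because
\[
\liminf_n\frac{r_n(1)}{r_n(\eps_n)}\ge\frac{r^{t(\delta)}(1)}{r^{t(\delta)}(0)}>1 .
\]
So (i) holds, again a contradiction.

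The claim follows. By Lemma \ref{crit}, for large $n$ the convex polytope $\Omega_{h_nr_n}$ has exactly one positive energy ground state of each mass.
\end{proof}

\end{document}
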